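\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\d}{\text{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{frontmatter}

\title{An Exact Local Monte Carlo Algorithm for the LPM-Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monte Carlo event generators for jet quenching approximate the non-abelian LPM
effect by formation time prescriptions. We show that for a single splitting a
local, probabilistic description exists that is exact. The BDMPS-Z spectrum,
including vacuum radiation, is generated by Gunion-Bertsch emission at
individual collisions, subsequent rescattering, and emission behind the medium,
provided that the vacuum wave function in the Gunion-Bertsch amplitude is
replaced by an in-medium one. All rates are non-negative and all events have
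unit weight. The result holds to all orders in opacity, for arbitrary density
profiles, at finite momentum fraction and finite $N_c$, and it includes the
virtual corrections. For soft gluons and Yukawa scattering the algorithm is
elementary: the projectile carries one complex number per gluon energy.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A Monte Carlo (MC) event generator builds a jet from local, irreversible steps
with non-negative probabilities. Medium induced radiation is governed by the
Landau-Pomeranchuk-Migdal (LPM) interference between different scattering
centres, described by the BDMPS-Z formalism~\cite{BDMPS,Z,W}. Zapp, Stachel and
Wiedemann~\cite{ZSW} reconciled the two by combining the momentum transfers
that occur within a gluon formation time. Their simulation reproduces the
characteristic dependence of the soft spectrum on gluon energy and path length.
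Later versions~\cite{ZSW11,ZKW} and related transport models~\cite{Lido} are
more accurate, but they remain interpolations between limiting cases.

The spectrum itself can by now be computed without such approximations. In the
soft limit this is done by solving differential equations~\cite{CHG,AAD}, by
averaging a squared amplitude over complete trajectories~\cite{FV}, or by
averaging an oscillating integrand over a Poisson gas of Gaussian
centres~\cite{RC}. The problem at finite momentum fraction and finite $N_c$ has
been solved numerically in~\cite{LMS}. These methods give the final spectrum,
but no local process that produces it. A cascade with transverse momenta was
derived in~\cite{BDIM}. It requires formation times much shorter than the
medium, and its kernel changes sign as a function of transverse momentum.

Here we construct a local process with non-negative rates that reproduces the
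differential BDMPS-Z result identically. It includes the interference between
vacuum and medium induced radiation, which was left open in~\cite{ZSW}.
Section~\ref{sec:soft} treats soft gluons and section~\ref{sec:beyond} the
complete order $\alpha_s$ problem. The idea is to leave the average amplitude
with the projectile and to count its fluctuations as emitted partons. Such a
separation is classical in the theory of multiply scattered
waves~\cite{Foldy}. For a stationary medium, the momentum integral of the
resulting identity is the known expression of the LPM rate as a quadratic form
of the collision operator, cf.~\cite{AMY}. All results below are analytical.

\section{Generating the Soft BDMPS-Z Spectrum Exactly}
\label{sec:soft}

A projectile with Casimir $C_R$ is produced at $t=0$. Gluons receive transverse
momentum $q$ at the rate $V_t(q)\,\d^2q$. We assume that $V_t\ge0$ is even in
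$q$, that it vanishes for $t>L$, and that $\int_q(1+|q|)V_t$ is bounded, where
$\int_q=\int\d^2q$. This admits Coulomb tails. Let
\[
 (\mathcal C_tf)(k)=\int_qV_t(q)\,[f(k-q)-f(k)]\,,\qquad
 w=\frac{k}{k^2}\,,\qquad \Delta=\frac{k^2}{2\omega}\,,\qquad
 \bar\alpha=\frac{\alpha_sC_R}{\pi}\,,
\]
so that $1/\Delta$ is the formation time. Let $\mathcal P_t$ be the probability
distribution of the total momentum transfer between $t$ and $L$. It satisfies
$\partial_t\mathcal P_t*f=-\mathcal P_t*\mathcal C_tf$. The in-medium wave
function is the complex two-vector defined by
\begin{equation}
 \partial_t\psi_t=-i\Delta\,(\psi_t-w)+\mathcal C_t\psi_t\,,\qquad \psi_0=0\,.
 \label{eq:psi}
\end{equation}
It is the BDMPS-Z propagator applied to the vertex $ik/2\omega$ and integrated
over the emission time. The vacuum solution $w(1-e^{-i\Delta t})$ is bounded in
$k$ and $\mathcal C_t$ is a bounded operator, so iteration gives a unique
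bounded solution. In this notation the spectrum~\cite{W,AAD}, including vacuum
radiation, reads
\begin{equation}
 \omega\frac{\d I}{\d\omega\,\d^2k}=\frac{\bar\alpha}{\pi}
 \left[\int_0^L\!\d t\;\mathcal P_t*s_t-2\,w\cdot\re\psi_L+w^2\right],
 \qquad s_t=2\Delta\,w\cdot\im\psi_t\,.
 \label{eq:bdmps}
\end{equation}
These are the usual in-in, in-out and out-out terms. The function $s_t$ cannot
serve as an emission rate. Already in vacuum it equals
$\sin(\Delta t)/\omega$.

\begin{theorem}\label{th:soft}
The spectrum \eqref{eq:bdmps} is equal to
\begin{equation}
 \omega\frac{\d I}{\d\omega\,\d^2k}=\frac{\bar\alpha}{\pi}
 \left[\int_0^L\!\d t\;\mathcal P_t*r_t+|\psi_L-w|^2\right],\qquad
 r_t(k)=\int_qV_t(q)\,|\psi_t(k-q)-\psi_t(k)|^2 .
 \label{eq:positive}
\end{equation}
\end{theorem}

\begin{proof}
Expanding the square in $r_t$ gives
$2\re\psi^*\!\cdot\mathcal C_t\psi=\mathcal C_t|\psi|^2-r_t$. By
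\eqref{eq:psi}, $\partial_t|\psi|^2=s_t+\mathcal C_t|\psi|^2-r_t$, and therefore
$\partial_t(\mathcal P_t*|\psi_t|^2)=\mathcal P_t*(s_t-r_t)$. The convolutions
exist because $r_t$ is bounded and $s_t$ grows at most like $|k|$. Integrating
from $0$ to $L$ and inserting the result in \eqref{eq:bdmps} gives
\eqref{eq:positive}.
\end{proof}

Equation \eqref{eq:positive} is an MC algorithm. Gluons are created at the rate
$(\bar\alpha/\pi\omega)\,r_t$ and scatter classically from that moment on. None
of them is vetoed or reweighted later. Further gluons are emitted behind the
medium with density $(\bar\alpha/\pi\omega)|\psi_L-w|^2$. For $\psi=w$ the
square in $r_t$ is the Gunion-Bertsch factor $q^2/[k^2(k-q)^2]$~\cite{GB}. All
interference is contained in the replacement $w\to\psi_t$, and $\psi_t$ depends
only on the matter already traversed.

For the kernels commonly used one does not have to solve \eqref{eq:psi}.
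Following Rodr\'iguez Calvo~\cite{RC}, we write
\begin{equation}
 V_t(q)=\int\nu_t(\d\lambda)\,G_\lambda(q)\,,\qquad
 G_\lambda(q)=\frac{e^{-q^2/\lambda}}{\pi\lambda}\,,\qquad \nu_t\ge0\,,
 \label{eq:mixture}
\end{equation}
and draw centres $(t_j,\lambda_j)$ from the Poisson process with intensity
$\d t\,\nu_t(\d\lambda)$. For $V\propto(q^2+\mu^2)^{-2}$ the centres occur at
the total elastic rate, and $\mu^2/\lambda$ is exponentially distributed with
mean one. For $\re\zeta\ge0$ and $y=k^2/\zeta$ define
\begin{equation}
 \phi_\zeta(k)=\frac{k}{k^2}\,(1-e^{-y})\,,\qquad
 K_\zeta(k)=\frac{|y\,e^{-y}|^2+|1-(1+y)\,e^{-y}|^2}{k^4}\,.
 \label{eq:K}
\end{equation}
For each $\omega$ the projectile carries a complex number $\zeta$. Emissions
are Poisson distributed and are generated as follows.

\begin{enumerate}
\item \textit{free flight:} start from $1/\zeta=0$. A flight of length $\ell$
adds $i\ell/2\omega$ to $1/\zeta$.
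\item \textit{collision:} at a centre of width $\lambda$, every gluon emitted
earlier receives a kick drawn from $G_\lambda$. New gluons are created with
density
\begin{equation}
 \bar\alpha\,\frac{\d\omega}{\omega}\,\frac{\d\sigma}{\re\zeta+\sigma}\,,
 \qquad 0<\sigma<\lambda\,.
 \label{eq:birth}
\end{equation}
Each gets a momentum distributed in proportion to $K_{\zeta+\sigma}$, plus a
kick drawn from $G_{\lambda-\sigma}$. Then $\zeta$ is replaced by
$\zeta+\lambda$.
\item \textit{exit:} behind the medium, gluons are created with density
\[
 \frac{\bar\alpha}{\pi}\,\frac{\d\omega}{\omega}\,\frac{\d^2k}{k^2}\,
 e^{-2k^2\re(1/\zeta)}\,.
\]
\end{enumerate}

The recursion for $\zeta$ is, up to a change of variable, the M\"obius
recursion of~\cite{RC}, a discrete form of Arnold's oscillator
equation~\cite{Arnold}. The emission rules are the new element.

\begin{theorem}\label{th:gauss}
For kernels of the form \eqref{eq:mixture}, the mean density of gluons
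generated by steps 1--3 is exactly \eqref{eq:bdmps}.
\end{theorem}

\begin{proof}
Both updates preserve $\re\zeta\ge0$, and a collision cannot increase
$|1/\zeta|$. Hence $|\phi_\zeta|^2\le2/|\zeta|\le t/\omega$. For real $\zeta>0$,
Gauss's law in the plane gives $\phi_\zeta=G_\zeta*w$, so that
\begin{equation}
 G_\lambda*\phi_\zeta=\phi_{\zeta+\lambda}\,.
 \label{eq:semigroup}
\end{equation}
This extends to $\re\zeta\ge0$ by analyticity and continuity. During free
flight $\partial_t\phi=-i\Delta(\phi-w)$. Together with \eqref{eq:mixture} and
\eqref{eq:semigroup}, this shows that the average
$\langle\phi_{\zeta(t)}\rangle$ over centres is a bounded solution of
\eqref{eq:psi}. It therefore equals $\psi_t$.

Put $\Lambda(t)=\sum_{t_j>t}\lambda_j$ and $G_0=\delta$. Then
$\mathcal P_t=\langle G_{\Lambda(t)}\rangle$, and $\Lambda(t)$ is independent
of $\zeta(t)$. The first term in \eqref{eq:bdmps} is thus the average of
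$\int\d t\,G_{\Lambda(t)}*(2\Delta\,w\cdot\im\phi)$, whose integrand is bounded
by $1/\omega$. Between centres $\Lambda$ is constant and
$2\Delta\,w\cdot\im\phi=\partial_t|\phi|^2$. Summing over the flights turns the
square bracket in \eqref{eq:bdmps} into
\begin{equation}
 \Big\langle\sum_jG_{\Lambda(t_j)}*S_j+|\phi_{\zeta(L)}-w|^2\Big\rangle\,,\qquad
 S_j=G_{\lambda_j}*|\phi_{\zeta_j}|^2-|\phi_{\zeta_j+\lambda_j}|^2\,,
 \label{eq:sum}
\end{equation}
where $\zeta_j$ is the value just before centre $j$. The last term in the
average is step~3, and $G_{\Lambda(t_j)}$ describes the later kicks.

The functions $G_\sigma$ and $\phi_{\zeta+\sigma}$ both obey the heat equation
$\partial_\sigma f=\frac14\nabla^2f$. It follows that
\[
 -\partial_\sigma\big(G_{\lambda-\sigma}*|\phi_{\zeta+\sigma}|^2\big)
 =G_{\lambda-\sigma}*\tfrac12|\nabla\phi_{\zeta+\sigma}|^2\,.
\]
The matrix $\nabla\phi_\zeta$ is diagonal in the polar basis, with entries
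$(2ye^{-y}-1+e^{-y})/k^2$ and $(1-e^{-y})/k^2$. Hence
$\frac12|\nabla\phi_\zeta|^2=K_\zeta$, and
\[
 S_j=\int_0^{\lambda_j}\!\d\sigma\;G_{\lambda_j-\sigma}*K_{\zeta_j+\sigma}\,.
\]
The Fourier transform of $\phi_\zeta$ has modulus
$(2\pi/|x|)\,e^{-x^2\re\zeta/4}$, so Parseval's identity gives
$\int\d^2k\,K_\zeta=\pi/\re\zeta$. Thus $(\bar\alpha/\pi\omega)S_j$ is the
density created in step~2.
\end{proof}

Integrating \eqref{eq:birth}, the mean number of gluons emitted in a collision
is
\begin{equation}
 \d N_g=\bar\alpha\,\frac{\d\omega}{\omega}\,
 \ln\Big(1+\frac{\lambda}{\re\zeta}\Big)\,.
 \label{eq:log}
\end{equation}
This rule takes the place of the formation time criterion. Transverse momenta
are cheap to sample. From $|1-e^{-y}|\le\min(|y|,2)$ one obtains
\begin{equation}
 K_\zeta(k)\le\frac{3}{|\zeta|^2}\,e^{-2k^2\re(1/\zeta)}
 +2\min\Big(\frac1{|\zeta|^2},\frac4{k^4}\Big)\,.
 \label{eq:envelope}
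\end{equation}
The right hand side can be sampled directly, and its integral is
$3\pi/(2\re\zeta)+8\pi/|\zeta|\le\frac{19}2\int\d^2k\,K_\zeta$. Rejection
sampling of $k$ therefore takes fewer than ten trials on average, whatever the
energy and the opacity.

Only at the first centre is $\re\zeta=0$. The divergence of \eqref{eq:log}
there is the ultraviolet logarithm of vacuum radiation, as $S_1$ has a $1/k^2$
tail. It is cut at a hard scale $Q$ by requiring $\sigma>|\zeta|^2/Q^2$ at that
centre. Since $K_{\zeta+\sigma}\le5/|\zeta|^2$, this changes \eqref{eq:bdmps}
by at most $5\bar\alpha/(\pi Q^2)$, uniformly in $k$.

Two known limits serve as checks. At first order in opacity, let
$d=\psi_t(k-q)-\psi_t(k)$ with the vacuum solution for $\psi_t$. The
coefficient of $\int\d t\int_qV_t$ in the bracket of \eqref{eq:positive} is
\[
 |d|^2-2\re\big(e^{i\Delta t}\,w\cdot d\big)
 =\frac{2\,k\cdot q}{k^2(k-q)^2}
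 \left[1-\cos\frac{(k-q)^2t}{2\omega}\right],
\]
in agreement with~\cite{W,GLV}. In the limit of many soft scatterings, steps 1
and 2 become $\partial_t\zeta=\hat q-i\zeta^2/2\omega$, with fixed point
$\zeta=(1-i)\sqrt{\omega\hat q}$. Then \eqref{eq:log} gives the BDMPS rate
$\omega\,\d N_g/\d\omega\,\d t=\bar\alpha\sqrt{\hat q/\omega}$, with the
correct normalisation.

\section{Going Beyond the Soft Gluon Limit}
\label{sec:beyond}

We now consider any QCD splitting $a\to bc$. We keep the high energy collinear
kinematics and the Gaussian, transversely homogeneous medium that define the
BDMPS-Z formalism, and include

\begin{enumerate}
\item \textit{energy conservation:} the daughters carry finite fractions $z$
and $\bar z=1-z$ of the energy $E$;
\item \textit{deflection of the projectile:} its transverse momentum $P$ is
followed throughout;
\item \textit{colour and masses:} $N_c$ is finite and the partons may be
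massive;
\item \textit{virtual corrections:} the distribution of projectiles that do not
split is reproduced as well.
\end{enumerate}

A pair with total momentum $P$ and relative momentum $p$ has $k_b=zP+p$ and
$k_c=\bar zP-p$. Its energy exceeds that of the parent by
\[
 \Delta=\frac{p^2+\bar zm_b^2+zm_c^2-z\bar zm_a^2}{2z\bar zE}\,.
\]
We write $\xi=(z,p)$ and $\|f\|^2=\int_\xi|f|^2$. Sums over the helicities of
the daughters and over channels are understood, and for two gluons we take
$z<1/2$. The vertex is $g(\xi)U$. Here $U$ is the colour tensor, with
$U^\dagger U=1$ and $(T_b^A+T_c^A)U=UT_a^A$. The vacuum wave function
$w=-g/\Delta$ now contains the coupling. For massless partons
$|w|^2=\alpha_sP_{ba}(z)/(2\pi^2p^2)$. As in any parton shower we cut off the
vertex, in an arbitrary way, so that $\|g\|$ and $\|w\|$ are finite.

A parton $i$ scatters at the rate $C_i\gamma_t(q)\,\d^2q$, where
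$\gamma_t=V_t/C_A$. The average over a Gaussian field that is local in time
gives the master equation (see e.g.~\cite{BBM,ABCG})
\begin{equation}
 \partial_t\rho=-i[H,\rho]+\sum\Big(J\rho J^\dagger
 -\tfrac12\{J^\dagger J,\rho\}\Big)\,,\qquad
 J=\sum_iT_i^Ae^{iq\cdot x_i}\,.
 \label{eq:lindblad}
\end{equation}
Here $H$ contains the kinetic energies and the vertex, $x_i$ are the transverse
positions, and a sum without index stands for $\sum_A\int_q\gamma_t(q)$. By the
BDMPS-Z result we mean the solution of \eqref{eq:lindblad} through order
$\alpha_s$. The initial state is a bare, colour averaged parent, and the vertex
is switched off adiabatically for $t\to\infty$.

We take the initial momentum density $n_0(P)$ to be positive, with
$\gamma_t*n_0\le\kappa\,n_0$ for some constant $\kappa$. For bounded kernels
with at most a Coulomb tail, $n_0=\epsilon^2/[\pi(P^2+\epsilon^2)^2]$ has this
property for arbitrarily small $\epsilon$.

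The algorithm needs two functions. With the colour factors
\[
 c_{ab}=\tfrac12(C_a+C_b-C_c)\,,\quad c_{ac}=\tfrac12(C_a+C_c-C_b)\,,\quad
 c_{bc}=\tfrac12(C_b+C_c-C_a)\,,
\]
they are defined, at fixed $z$ and with $m_0=0$, by
\begin{align}
 \partial_tn&=C_a\int_q\gamma_t\,[n(P-q)-n]\,,\label{eq:n}\\
 \partial_tm&=-i\Delta m-ign+\int_q\gamma_t\,
 \Big\{c_{ab}\,[m(P-q,p-\bar zq)-m]\notag\\
 &\qquad+c_{ac}\,[m(P-q,p+zq)-m]+c_{bc}\,[m(P,p-q)-m]\Big\}\,.\label{eq:m}
\end{align}
Equation \eqref{eq:n} is elastic broadening. Equation \eqref{eq:m} is the
three-body equation of the BDMPS-Z formalism, and its integral over $P$ is the
equation solved in~\cite{CHG,LMS}. The in-medium wave function of a parent with
momentum $P$ is the ratio $\psi_t(P,p)=m/n$. For a collision that transfers $q$
to this parent, put
\begin{gather}
 X_b=\psi_t(P,p-\bar zq)-\psi_t(P+q,p)\,,\qquad
 X_c=\psi_t(P,p+zq)-\psi_t(P+q,p)\,,\notag\\
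 \mathcal M^A=(X_bT_b^A+X_cT_c^A)\,U\,.\label{eq:M}
\end{gather}
For $\psi=w$ this is the Gunion-Bertsch amplitude at finite $z$. Since
$T_b^AT_c^AU=-c_{bc}U$, its square, summed over $A$ and final colours and
averaged over the colour of the parent, is
\begin{equation}
 R=c_{ab}|X_b|^2+c_{ac}|X_c|^2+c_{bc}|X_b-X_c|^2\ \ge0\,.
 \label{eq:R}
\end{equation}
Being a sum of squared amplitudes, $R$ is non-negative also when one of the
colour factors equals $-1/2N_c$. We further define
\begin{equation}
 F(P,q)=\big(c_{ab}\|X_b\|^2+c_{ac}\|X_c\|^2\big)/C_a\,.
 \label{eq:F}
\end{equation}
The parent is a classical particle whose only state variable is $P$. It starts
from $n_0$ and undergoes the following processes.

\begin{enumerate}
\item[(a)] \textit{elastic scattering:} $P\to P+q$ at the rate
$C_a\gamma_t(q)\,e^{-F}\,\d^2q$.
\item[(b)] \textit{inelastic scattering:} at the rate
$\gamma_t(q)\,R\,\d^2q\,\d\xi$ it is replaced by a pair with total momentum
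$P+q$.
\item[(c)] \textit{exit:} if it reaches $t=L$, it splits with probability
$1-\exp(-\|\psi_L-w\|^2)$, and $\xi$ is distributed in proportion to
$|\psi_L-w|^2$.
\end{enumerate}

The daughters from (b) can be propagated in two ways. \textit{Classical
daughters} are created with definite $\xi$ and scatter independently, at the
rates $C_b\gamma_t$ and $C_c\gamma_t$. \textit{Correlated daughters} are
created in the state proportional to
$\sum_A\mathcal M^A\mathcal M^{A\dagger}$, with $\mathcal M^A$ read as a wave
function in $\xi$ and colour. They evolve by \eqref{eq:lindblad} without the
vertex, and their momenta are sampled at $t=L$. This evolution is itself a jump
process with unit weights and local in time~\cite{DCM}. In both versions the
splitting is irreversible.

\begin{theorem}\label{th:full}
The following holds to all orders in opacity, up to terms of order
$\alpha_s^2$. With correlated daughters, the process (a)--(c) reproduces the
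BDMPS-Z distribution of unsplit parents in $P$ and of pairs in $(z,k_b,k_c)$.
With classical daughters it reproduces the distribution of unsplit parents and
the distributions in $(z,k_b)$ and in $(z,k_c)$, and hence every single-parton
inclusive spectrum.
\end{theorem}

\begin{proof}
\textit{Bounded rates.} Consider \eqref{eq:m} in the norm
$\sup_P\|m(P,\cdot)\|/n_0(P)$. The factor $e^{-i\Delta t}$ is an isometry, and
the collision term is bounded because $\gamma_t*n_0\le\kappa n_0$. This
inequality also implies $\Gamma_t\equiv\int_q\gamma_t\le\kappa$ and
$e^{-C_a\kappa t}\le n_t/n_0\le e^{C_a\kappa t}$. Gronwall's inequality gives
$\|\psi_t(P,\cdot)\|\le\text{const}\,\|g\|$ for $t\le L$. Thus $F$ and
$\int_\xi R$ are of order $\alpha_s$, uniformly in $t$, $P$ and $q$.

\textit{Equations of motion.} By translation invariance the elements of $\rho$
diagonal in $P$ obey closed equations. We multiply $\rho$ by the colour
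dimension of $a$ and divide all traces by it. To the required order, the
parent-parent block is $n+n^{(1)}$ times the unit matrix, the pair-parent block
is written as $n\Psi$, and the pair-pair block is $\rho_2$. Besides shifting
$P$ by $q$, the operator $J$ acts as $T_a^A$ on the parent and as
\[
 j=T_b^A\tau_{\bar zq}+T_c^A\tau_{-zq}\,,\qquad (\tau_vf)(p)=f(p-v)\,,
\]
on the pair. Let a prime denote evaluation at $P-q$, and define
\[
 \mathcal G=-i\Delta-\tfrac12\sum j^\dagger j\,,\qquad
 \mathcal L\rho_2=\mathcal G\rho_2+\rho_2\mathcal G^\dagger
 +\sum j\rho_2'j^\dagger\,,\qquad
 \mathcal S=-in\,(gU)\Psi^\dagger+\text{h.c.}
\]
The operator $\mathcal L$ generates the evolution of correlated daughters.
Expanding \eqref{eq:lindblad} in $g$ gives \eqref{eq:n} and
\begin{align}
 \partial_t(n\Psi)&=\big(\mathcal G-\tfrac12C_a\Gamma_t\big)\,n\Psi-ingU
 +\sum n'j\Psi'T_a^A\,,\label{eq:21}\\
 \partial_t\rho_2&=\mathcal L\rho_2+\mathcal S\,,\label{eq:22}\\
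 \partial_tn^{(1)}&=C_a\int_q\gamma_t\,\big(n^{(1)\prime}-n^{(1)}\big)
 -\tr\mathcal S\,.\label{eq:11}
\end{align}
With $T_b^AUT_a^A=c_{ab}U$, $T_c^AUT_a^A=c_{ac}U$ and $T_b^AT_c^AU=-c_{bc}U$,
equation \eqref{eq:21} reduces to \eqref{eq:m} for $n\Psi=mU$. Hence
$\Psi=\psi U$, and the amplitude \eqref{eq:M} for incoming momentum $P-q$ is
\begin{equation}
 \mathcal M'=j\Psi'-\Psi T_a^A\,.
 \label{eq:Mprime}
\end{equation}

\textit{Real emission.} We assign the part $D=n\Psi\Psi^\dagger$ of $\rho_2$ to
the parent. Its derivative is
$[\partial_t(n\Psi)\,\Psi^\dagger+\text{h.c.}]-(\partial_tn)\Psi\Psi^\dagger$.
On inserting \eqref{eq:n} and \eqref{eq:21} the terms $C_a\Gamma_tD$ cancel,
which leaves
\[
 \partial_tD=\mathcal GD+D\mathcal G^\dagger+\mathcal S
 +\sum n'\Big[\big(j\Psi'T_a^A\Psi^\dagger+\text{h.c.}\big)
 -\Psi T_a^AT_a^A\Psi^\dagger\Big]\,.
\]
By \eqref{eq:Mprime} the square bracket equals
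$j\Psi'\Psi'^\dagger j^\dagger-\mathcal M'\mathcal M'^\dagger$. Therefore
\begin{equation}
 \partial_tD=\mathcal LD+\mathcal S-\sum n'\mathcal M'\mathcal M'^\dagger\,.
 \label{eq:D}
\end{equation}
The indefinite source $\mathcal S$ drops out of the remainder
$\varrho=\rho_2-D$:
\begin{equation}
 \partial_t\varrho=\mathcal L\varrho+\sum n'\mathcal M'\mathcal M'^\dagger\,,
 \qquad \varrho_0=0\,.
 \label{eq:formed}
\end{equation}
At order $\alpha_s$ this is the equation for the pairs created in (b).

\textit{Virtual correction.} Put $N=n^{(1)}+\tr D$ and
$B(P,q)=c_{bc}\|X_b-X_c\|^2$. The shifts $\tau_v$ preserve the norm and
$C_b+C_c-2c_{bc}=C_a$, so that
\[
 \sum_A\tr\,j\Psi\Psi^\dagger j^\dagger=C_a\|\psi\|^2+B\,,\qquad
 \sum_A\tr\,\mathcal M^A\mathcal M^{A\dagger}=\int_\xi R=C_aF+B\,.
\]
Adding the trace of \eqref{eq:D} to \eqref{eq:11} gives
\begin{align}
 \partial_tN&=C_a\int_q\gamma_t\,(N'-N)-\int_q\gamma_t\,(C_an'F'+nB)\notag\\
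 &=C_a\int_q\gamma_t\,\big[(N'-n'F')-(N-nF)\big]-n\int_q\gamma_t\int_\xi R\,.
 \label{eq:N}
\end{align}
This is the order $\alpha_s$ term of the master equation for the parent under
(a) and (b). As the rates are bounded, the density of unsplit parents in the MC
is $n+N+O(\alpha_s^2)$ in $L^1$.

\textit{Exit.} For $t>L$ the solution of \eqref{eq:m} is
$\psi_t=w+(\psi_L-w)e^{-i\Delta(t-L)}$, and the adiabatic switching removes the
first term. In the same way, up to free phases, the vacuum evolution subtracts
$W=wU$ times the parent amplitude from any pair amplitude. The outgoing
pair-pair block is therefore
\[
 \rho_2-n\big(W\Psi^\dagger+\Psi W^\dagger\big)+nWW^\dagger
 =\varrho+n\,(\Psi-W)(\Psi-W)^\dagger\,,
\]
evaluated at $t=L$. The vacuum evolution conserves probability at fixed $P$, so
the outgoing density of parents is $n+N-n\|\psi_L-w\|^2$. Both expressions
agree with step (c) at order $\alpha_s$. This proves the first statement.

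\textit{Classical daughters.} Let $u$ be a bounded function of $(z,k_b)$. It
commutes with the kinetic energy. Since $\gamma_t$ is even, the adjoint of
$\mathcal L$ acts on it as $-\frac12\sum[J^\dagger,[J,u]]$. The term of parton
$c$ in $J$ drops out of both commutators, and hence
\[
 \mathcal L^\dagger u=C_b\int_q\gamma_t\,[u(z,k_b+q)-u(z,k_b)]\,.
\]
Thus the $(z,k_b)$ distribution of any pair state evolves by classical
broadening. The source in \eqref{eq:formed} has diagonal $R$, so classical and
correlated daughters have the same distribution in $(z,k_b)$. The same argument
applies to $c$.
\end{proof}

The version with classical daughters is an ordinary Boltzmann simulation. It
needs no four-point correlator and no colour state, and it conserves energy and
transverse momentum at each splitting. The form factor $e^{-F}$ is fixed at
order $\alpha_s$ by \eqref{eq:N}. With it the simulation contains the full
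radiative correction to momentum broadening~\cite{LMW,Z18} within the chosen
cut-offs. If only $z$ and $p$ are measured, the block equations can be
integrated over $P$ at the outset. The proof then goes through with $n=1$, and
$\psi$ is the standard three-body solution. For $z\to0$ one finds $X_c=0$ and
$R=C_A|X_b|^2$, which gives back \eqref{eq:positive}.

\section{Outlook}

We have shown that the LPM effect in a single splitting, together with vacuum
radiation and their interference, has an exact description by local processes
with non-negative rates. It contains no formation time parameter. For soft
gluons and Gaussian mixtures such as the Yukawa kernel it is given in closed
form. In general it requires the solution of the linear equations \eqref{eq:n}
and \eqref{eq:m} along the path of the projectile.

The statements concern the final partons. The time of a splitting and the
individual momentum transfers are auxiliary variables, and we make no claim
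about the recoil of the scattering centres. With classical daughters the
correlation between $k_b$ and $k_c$ is guaranteed only through first order in
opacity. The daughters can be allowed to split again without affecting
Theorem~\ref{th:full}, but the interference between two splittings with
overlapping formation times is of order $\alpha_s^2$ and is not included.
Whether the subtraction that leads to \eqref{eq:formed} can be repeated for
three partons is the natural next question.

\end{document}
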